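\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-1mm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\ep{\varepsilon}
\def\bw{\underline{w}}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Averaging principles with hysteresis]
{Averaging principles with hysteresis for multi-scale SDEs with metastable fast components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully coupled slow-fast stochastic differential equations (SDEs) whose fast drift is dissipative only at infinity and whose fast noise has a small intensity $\theta$, so that the mixing time of the fast component competes with the time-scale ratio $1/\ep$. For every value $\lambda\in(0,\infty]$ of $\lim\theta\log(1/\ep)$, we describe the limit points in terms of the wells of depth $\lambda$ of the Freidlin--Wentzell potential. The fast dynamics need not be reversible, its attractors may bifurcate, and the slow noise may be degenerate. When the slow noise is non-degenerate and does not depend on the fast component, we prove under a genericity condition that the slow component converges strongly to the unique solution of an averaged SDE with hysteresis. For gradient drifts satisfying explicit non-degeneracy conditions, this applies to almost every $\lambda$. The same limit, with a random initial well, is obtained for time-inhomogeneous systems whose fast drift grows logarithmically in time. The main tool is a metastability estimate that holds over exponentially long times under arbitrary small adapted perturbations.
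\end{abstract}

\maketitle
\tableofcontents

\section{Background and main results}

\subsection{Background}
Averaging replaces a system with two time-scales by a closed equation for its slow part. A standard model is
\begin{equation}\label{Eq}
\left\{\begin{array}{ll}
dX^\ep_t=b(X^\ep_t,Y^\ep_t)\,dt+\sigma(X^\ep_t,Y^\ep_t)\,dW^1_t,& X^\ep_0=x_0\in\RR^n,\\[1mm]
dY^\ep_t=\ep^{-1}f(X^\ep_t,Y^\ep_t)\,dt+(2\theta/\ep)^{1/2}g(X^\ep_t,Y^\ep_t)\,dW^2_t,& Y^\ep_0=y_0\in\RR^m,
\end{array}\right.
\end{equation}
where $W^1$ and $W^2$ are independent Brownian motions in $\RR^n$ and $\RR^m$, and $\theta>0$ is called the temperature. For fixed $\theta$, Khasminskii's principle \cite{K} says that $X^\ep$ converges as $\ep\to0$ to a diffusion whose coefficients are averaged against the invariant measure of the frozen SDE
\begin{equation}\label{Frozen}
dZ_s=f(x,Z_s)\,ds+\sqrt{2\theta}\,g(x,Z_s)\,dW^2_s;
\end{equation}
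see \cite[Chapter 7]{FW} and \cite{RX}. Sun, Wang and Xie \cite{SWX} proved this principle for time-dependent fast drifts that are only partially dissipative, that is, contractive at large distances. The interest of such drifts is that they may have several attractors. But then \eqref{Frozen} needs a time of order $e^{c/\theta}$ to mix, and the contraction rate in \cite{SWX} is accordingly exponentially small in the size of the drift. One expects the classical averaged equation to be relevant only when $1/\ep$ exceeds this mixing time.

This paper determines what replaces that equation otherwise. We work in the regime
\begin{equation}\label{Regime}
\theta=\theta_\ep\to0,\qquad \theta_\ep\log(1/\ep)\to\lambda\in(0,\infty].
\end{equation}
In one unit of slow time, the fast component now crosses the barriers lower than $\lambda$ and no higher ones, while the barriers themselves move with the slow component.

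Two lines of earlier work concern this regime. Athreya, Borkar, Kumar and Sundaresan \cite{ABKS} take a gradient drift $f$, additive fast noise, and slow noise $\ep^a\,dW^1$ with $0<a<1$. They prove that the limit points are averaged over the global minima of the potential, provided that $\lambda$ exceeds an explicit constant proportional to $1/(1-a)$. They leave open the case of state-dependent noise coefficients, and point out that their spectral gap estimates are not available without reversibility.

For smaller $\lambda$ the frozen SDE is metastable, and its behavior is given by Freidlin's hierarchy of cycles \cite[Chapter 6]{FW}. Freidlin \cite{F00} and Herrmann, Imkeller and Peithmann \cite{HIP} treated slow motions that are prescribed in advance, in connection with stochastic resonance. Freidlin \cite{F01a,F01b} discovered that, with feedback, transitions at barrier height $\lambda$ can create oscillations and equilibria of the slow motion; see also \cite{MVE}. The switching mechanism in this paper is due to him. We are not aware of an earlier averaging theorem that allows general dimensions, non-reversible fast dynamics, bifurcating attractors and a diffusive slow component.

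\subsection{Main results}
The following three conditions are in force throughout.

\begin{conditionA}
The maps $b$, $\sigma$ and $g$ are globally Lipschitz. The matrices $g$ and $g^{-1}$ are bounded.
\end{conditionA}

\begin{conditionA}
The map $f$ is $C^1$, and $\langle f(x,y),y\rangle\le-2\kappa|y|^2+C_0(1+|x|^2)$ for some $\kappa,C_0>0$.
\end{conditionA}

The inequality in \textbf{A2} is a consequence of the partial dissipativity and growth conditions of \cite{SWX}. The action of an absolutely continuous path $\varphi$ in $\RR^m$ is
$$I_x(\varphi)=\frac14\int\big|g(x,\varphi_s)^{-1}\big(\dot\varphi_s-f(x,\varphi_s)\big)\big|^2ds.$$
Let $V_x(y,y')$ be the infimum of $I_x$ over all paths, of any duration, from $y$ to $y'$. The third condition is a version of Condition (A) in \cite[Chapter 6]{FW}.

\begin{conditionA}
For each $x$ there are finitely many disjoint nonempty compact sets $K_1,\dots,K_l$, called the classes of $x$, with the following properties. Each $K_i$ is forward invariant under the flow of $f(x,\cdot)$, $V_x=0$ on $K_i\times K_i$, and every $\omega$-limit set of the flow lies in $\bigcup_iK_i$.
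\end{conditionA}

Nothing is assumed about the dependence of $l$ and $K_i$ on $x$. Put $V_{ij}=V_x(K_i,K_j)$. Let $\tilde U_i$ be the least total $V$-weight of a spanning tree on $\{1,\dots,l\}$ directed towards $i$, and let $U_i=\tilde U_i-\min_j\tilde U_j$. The Freidlin--Wentzell potential and its pass heights are
$$U_x(y)=\min_i\{U_i+V_x(K_i,y)\},\qquad \Phi_x(y,y')=\inf_\gamma\max_sU_x(\gamma_s),$$
where $\gamma$ runs over the continuous curves from $y$ to $y'$. If $g=\mathrm{Id}$ and $f=-\nabla_yP$, then $U_x=P(x,\cdot)-\min P(x,\cdot)$. For $\lambda<\infty$, set
$$H_x(y)=\inf_{y'}\max\{\Phi_x(y,y'),\,U_x(y')+\lambda\},\qquad S(x)=\{y:H_x(y)=U_x(y)+\lambda\}.$$
One may picture $H_x$ as the water level when the graph of $U_x$ is flooded up to depth $\lambda$. A point belongs to $S(x)$ if no lower point can be reached from it by climbing less than $\lambda$.

\begin{definition}
Let $\lambda<\infty$ and $x\in\RR^n$.
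\begin{itemize}
\item[(i)] A \emph{well} at $x$ is a set $w=\{y':\Phi_x(y,y')<U_x(y)+\lambda\}$ with $y\in S(x)$. Its \emph{bottom} is $\bw=w\cap S(x)$.
\item[(ii)] This well is \emph{critical} if some $y'$ satisfies $U_x(y')\le U_x(y)$ and $\Phi_x(y,y')=U_x(y)+\lambda$. Otherwise it is \emph{deep}.
\item[(iii)] A step from $K_i$ to $K_j$ is \emph{admissible} if $U_i+V_{ij}\le H_x(K_i)$. A well is \emph{accessible} from $K_i$ if a chain of admissible steps leads from $K_i$ to a class in its bottom. It is accessible from a well $w$ if this holds for some $K_i\subset\bw$, and from a point $y$ if this holds for some $K_i$ with $V_x(y,K_i)=0$.
\end{itemize}
For $\lambda=\infty$ we put $S(x)=\{U_x=0\}$. The only well is then $\RR^m$, and it is deep and always accessible.
\end{definition}

Fix $T>0$, and let $\Pi^\ep(dt,dy)=dt\,\delta_{Y^\ep_t}(dy)$ on $[0,T]\times\RR^m$. Measures carry the weak topology. The first result needs no further assumption.

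\begin{theorem}{\rm(\textbf{Weak averaging principle})}\label{Weak}
Assume {\rm\textbf{A1}--\textbf{A3}} and \eqref{Regime}. Then $(X^\ep,\Pi^\ep)$ is tight as $\ep\to0$, with $X^\ep$ viewed in $C([0,T];\RR^n)$. Let $(X,\Pi)$ be a limit point, and write $\Pi=dt\,\mu_t(dy)$. For every $\phi\in C_c^2(\RR^n)$,
\begin{equation}\label{MP}
\phi(X_t)-\int_0^t\!\!\int\Big(\langle b(X_s,y),\nabla\phi(X_s)\rangle+\tfrac12\mathrm{Tr}\big[\sigma\sigma^*(X_s,y)\nabla^2\phi(X_s)\big]\Big)\mu_s(dy)\,ds
\end{equation}
is a martingale. Moreover, the following hold almost surely.
\begin{itemize}
\item[{\rm(R1)}] For a.e.\ $t$, the measure $\mu_t$ is carried by $S(X_t)$ and is invariant under the flow of $f(X_t,\cdot)$.
\item[{\rm(R2)}] Every $t$ has a neighborhood $J$ in $[0,T]$ with this property: if $w,w'$ are wells at $X_t$, and $\Pi$ charges both $(J\cap[0,q])\times w$ and $(J\cap[q,T])\times w'$ for some $q$, then $w'$ is accessible from $w$.
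\item[{\rm(R3)}] For a.e.\ small $t$, the measure $\mu_t$ is carried by the wells at $x_0$ that are accessible from $y_0$.
\end{itemize}
\end{theorem}

The number of wells is governed by the depths
\begin{equation}\label{Depth}
\ell_k(x)=\sup_{y_1,\dots,y_k}\ \min_{i\ne j}\big[\Phi_x(y_i,y_j)-\max\{U_x(y_i),U_x(y_j)\}\big],\qquad k\ge2.
\end{equation}
There are at least $k$ wells at $x$ exactly when $\ell_k(x)\ge\lambda$ (Lemma \ref{Count}). Thus, if $\lambda>\ell_2(x)$ for all $x$, then $\mu_t$ is carried by the global minima of $U_{X_t}$. The proof is unchanged if $\sigma$ is multiplied by a factor tending to zero. So the first theorem of \cite{ABKS} extends to state-dependent noise and non-reversible drifts, with a critical depth of the kind introduced by Hajek \cite{H} in place of their constant. Example (i) below shows that this threshold cannot be lowered.

Below the threshold the limit has memory. Call $x$ \emph{simple} if it has at most one critical well $w$, and at most one other well is accessible from $w$. There is then exactly one such well (Lemma \ref{Wells}), and we denote it by $w^+$. A well $w'$ at a point near $x$ \emph{continues} the well $w$ at $x$ if $\bw'\subset w$.

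Let $(x_t)$ be a continuous path of simple points, and let $w_0$ be a deep well at $x_0$. By Lemma \ref{Path} there is a unique family of deep wells $w_t$ at $x_t$, starting from $w_0$, such that for every $t$:
\begin{itemize}
\item $w_s$ continues $w_t$ for $s>t$ close to $t$;
\item $w_s$ continues a fixed well $w_{t-}$ at $x_t$ for $s<t$ close to $t$;
\item $w_t=w_{t-}$ if $w_{t-}$ is deep, and $w_t=w_{t-}^+$ if $w_{t-}$ is critical.
\end{itemize}
We call $(w_t)$ the \emph{hysteresis path} of $(x_t)$.

\begin{conditionA}
$\sigma(x,y)=\sigma(x)$, and the matrices $\sigma$ and $\sigma^{-1}$ are bounded.
\end{conditionA}

\begin{conditionA}
{\rm(i)} For $x$ outside a Borel null set, the bottom of each well $w$ at $x$ carries exactly one invariant probability measure $\nu_{x,w}$ of the flow of $f(x,\cdot)$.
{\rm(ii)} The points that are not simple form a polar set for Brownian motion in $\RR^n$.
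\end{conditionA}

Put $\bar b(x,w)=\int b(x,y)\,\nu_{x,w}(dy)$, and $\bar b=0$ on the null set. The averaged SDE is
\begin{equation}\label{ASDE}
d\bar X_t=\bar b(\bar X_t,w_t)\,dt+\sigma(\bar X_t)\,dW^1_t,\quad\bar X_0=x_0,\qquad (w_t)\text{ the hysteresis path of }\bar X.
\end{equation}
A solution is required to stay among the simple points and to have a progressively measurable version of its drift.

\begin{theorem}{\rm(\textbf{Strong averaging principle})}\label{Strong}
Assume {\rm\textbf{A1}--\textbf{A4}}. There is a countable set $\mathscr E\subset(0,\infty)$, depending only on $\sigma,f,g,x_0$, such that the following holds. Suppose that \eqref{Regime} and {\rm\textbf{A5}} hold with $\lambda\notin\mathscr E$, that $x_0$ has no critical well, and that only one well $w_0$ at $x_0$ is accessible from $y_0$. Then \eqref{ASDE} has a pathwise unique strong solution $\bar X=\bar X^{w_0}$ with initial well $w_0$,
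$$\lim_{\ep\to0}\EE\sup_{t\in[0,T]}|X^\ep_t-\bar X_t|^2=0,$$
and $\Pi^\ep\to dt\,\nu_{\bar X_t,w_t}(dy)$ in probability.
\end{theorem}

Next, replace the fast equation in \eqref{Eq} by
\begin{equation}\label{EqT}
dY^\ep_t=\ep^{-1}\alpha(t/\ep)f(X^\ep_t,Y^\ep_t)\,dt+\ep^{-1/2}g(X^\ep_t,Y^\ep_t)\,dW^2_t,\qquad \lim_{s\to\infty}\frac{\log s}{2\alpha(s)}=\lambda\in(0,\infty),
\end{equation}
where $\alpha$ is positive and continuous on $[0,\infty)$. For $g=\mathrm{Id}$ this system has the form studied in \cite{SWX}. There the fast drift converges as time goes to infinity, whereas here it grows logarithmically.

\begin{theorem}{\rm(\textbf{Time-inhomogeneous case})}\label{Inhom}
Assume {\rm\textbf{A1}--\textbf{A5}} and \eqref{EqT} with $\lambda\notin\mathscr E$. Suppose that $x_0$ has no critical well, and let $y_0$ be arbitrary. There are random wells $\omega^\ep$ at $x_0$, which are functions of $W^2$ and whose law does not depend on $\ep$, such that
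$$\lim_{\ep\to0}\EE\sup_{t\in[0,T]}|X^\ep_t-\bar X^{\omega^\ep}_t|^2=0.$$
\end{theorem}

Finally we verify the assumptions for gradient drifts $f=-\nabla_yP$. Call $x$ \emph{regular} if:
\begin{itemize}
\item $P(x,\cdot)$ is a Morse function;
\item the numbers $P(x,c)-P(x,c')$, over ordered pairs of distinct critical points, are all different;
\item both unstable branches of every critical point of index one end at local minima.
\end{itemize}

\begin{theorem}{\rm(\textbf{Gradient case})}\label{Grad}
Let $g=\mathrm{Id}$, and let $f=-\nabla_yP$ satisfy {\rm\textbf{A2}}. Suppose that one of the following holds.
\begin{itemize}
\item[{\rm(a)}] $P$ is smooth, each $P(x,\cdot)$ has finitely many critical points, and the set of non-regular points has $\sigma$-finite Hausdorff measure $\mathcal H^{n-1}$.
\item[{\rm(b)}] $P$ is real analytic and the regular points are dense.
\end{itemize}
Then {\rm\textbf{A3}} holds, and {\rm\textbf{A5}} holds for $\lambda=\infty$ and for almost every $\lambda\in(0,\infty)$.
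\end{theorem}

Here are two examples, both with $g=\mathrm{Id}$ and $n=1$.
\begin{itemize}
\item[(i)] Let $m=1$ and $f(x,y)=x+y-y^3$, with stable branches $y_\pm(x)$. The depth $\ell_2$ is even, and decreases strictly from $1/4$ to $0$ on $[0,2/\sqrt{27}]$. The averaged drift is $b(\bar X_t,y_{w_t}(\bar X_t))$ with $w_t\in\{-,+\}$. If $\lambda>1/4$, the sign is that of $\bar X_t$. If $\lambda<1/4$, let $a>0$ solve $\ell_2(a)=\lambda$. Then $w_t$ switches to $+$ when $\bar X$ hits $a$, and to $-$ when $\bar X$ hits $-a$. In general $\bar X$ is then not a Markov process.
\item[(ii)] Let $m=2$ and $f(x,y)=(x+2|y|^2-|y|^4)y+y^\perp$, which is not a gradient. For $-1<x<0$ a stable focus coexists with a stable cycle. Passing to a rotating frame shows that $U_x$ equals $-x|y|^2/2-|y|^4/2+|y|^6/6$ up to a constant. There are at most two wells, and both are critical only if $x=-3/4$ and $\lambda=1/12$. So \textbf{A5} holds for $\lambda\ne1/12$. For $\lambda<1/12$ the averaged drift switches with hysteresis between $b(x,0)$ and the mean of $b(x,\cdot)$ over the cycle.
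\end{itemize}

For non-gradient drifts \textbf{A5} remains a hypothesis, and Lemma \ref{Polar} gives a criterion for its second part. We do not treat $\lambda=0$ or rates of convergence. We do not claim that the limit in Theorem \ref{Weak} is unique when \textbf{A4} fails.

\subsection{Approaches}
\subsubsection{\textbf{Weak averaging principle}}
Khasminskii's method compares the fast component with a frozen copy over a mixing time. Here that time is exponentially long, and may exceed the whole time horizon. We proceed instead as follows.

\textbf{Step 1:} We regard the slow component as an arbitrary adapted perturbation of a fixed parameter $x$, and record the successive visits of the fast component to the classes of $x$. This is a variant of the embedded chain of \cite[Chapter 6]{FW}. It is not Markov, but its one-step probabilities are known up to factors $e^{\pm\delta/\theta}$. Freidlin and Koralov \cite{FK} used a related stability of large deviation bounds.

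\textbf{Step 2:} The numbers of crossings of any cut in the two directions differ by at most one. From this we deduce that $K_j$ is visited at most about $e^{(H_x(K_j)-U_j)/\theta}$ times in time $e^{\lambda/\theta}$. This one bound shows where the fast component spends its time and which transitions it can make.

\textbf{Step 3:} We apply the result around every path in the support of a limit law.

For finite Markov chains, the description of non-reversible cycles by sublevel sets of a potential is known from Trouv\'e \cite{T} and Catoni \cite{C}. Occupation measures are used as in Kurtz \cite{Ku}.

\subsubsection{\textbf{Strong averaging principle}}
We show that (R1)--(R3) determine the occupied well along any path that stays among the simple points and crosses each threshold it reaches. A non-degenerate slow noise has both properties. Pathwise uniqueness for \eqref{ASDE} then gives strong convergence. The slow component does cross bifurcation sets. What it avoids is their intersection with a threshold $\{\ell_k=\lambda\}$, which in the gradient case has codimension two for almost every $\lambda$. The numbers $\ell_k$ are the lifetimes of zero-dimensional persistent homology, whose stability is known from \cite{CEH}; we prove directly what we need.

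Section 2 collects properties of the potential and the wells, and a priori estimates. Sections 3 and 4 prove the weak and the strong principles, and Section 5 treats gradient drifts. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}

Let $B_R$ be the closed ball of radius $R$ about the origin, and put $R_0(x)=(C_0(1+|x|^2)/\kappa)^{1/2}$. Thus $\langle f(x,y),y\rangle\le-\kappa|y|^2$ for $|y|\ge R_0(x)$. We drop $x$ from the notation when it is fixed.

\subsection{The potential of the frozen SDE}

\begin{lemma}\label{Basic}
\begin{itemize}
\item[{\rm(1)}] $V_x$ satisfies the triangle inequality and is locally Lipschitz, locally uniformly in $x$.
\item[{\rm(2)}] Every path satisfies $|\varphi_s|^2\le\max\{|\varphi_0|,R_0\}^2+CI(\varphi)$. The classes lie in $B_{R_0}$, and for every $y$ there is $i$ with $V(y,K_i)=0$.
\item[{\rm(3)}] Given $x$ and $\rho,R,A>0$, there is $L_1$ such that every path of duration $L_1$ that starts in $B_R$ and avoids the open $\rho$-neighborhood of the classes has action greater than $A$.
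\end{itemize}
\end{lemma}

\begin{proof}
(1) Concatenate paths, and use segments traversed at unit speed.

(2) Outside $B_{R_0}$ we have $\frac{d}{ds}|\varphi|^2\le-2\kappa|\varphi|^2+2|\varphi||\dot\varphi-f|\le|\dot\varphi-f|^2/(2\kappa)$. Every orbit has an $\omega$-limit point, which lies in $B_{R_0}$ and in a class. Each class contains such a point, and its other points are reached from there at arbitrarily small cost.

(3) Paths of action at most $A$ stay in a ball. By compactness, all orbits from this ball enter the neighborhood before a common time $L'$. The action is lower semicontinuous with compact level sets. Hence paths of duration $L'$ from this ball that avoid the neighborhood have action at least some $a>0$. Take $L_1=(\lfloor A/a\rfloor+1)L'$.
\end{proof}

In particular $U_x$ is locally Lipschitz and coercive, locally uniformly in $x$. The function $\Phi$ is symmetric and continuous, and
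\begin{equation}\label{Ultra}
\Phi(y,y'')\le\max\{\Phi(y,y'),\Phi(y',y'')\},\qquad H(y)\le\max\{\Phi(y,y'),H(y')\}.
\end{equation}
Put $a_{ij}=U_i+V_{ij}$. For a nonempty proper subset $E$ of $\{1,\dots,l\}$, let
$$\Out(E)=\min_{i\in E,\,j\notin E}a_{ij},\qquad \In(E)=\min_{i\in E,\,j\notin E}a_{ji}.$$

\begin{lemma}\label{Balance}
\begin{itemize}
\item[{\rm(1)}] The weights $a_{ij}$ are balanced, that is, $\Out(E)=\In(E)$ for every $E$.
\item[{\rm(2)}] $U=U_i$ on $K_i$, and $U(y')\le\Phi(y,y')\le U(y)+V(y,y')$. In particular, $\Phi$ has a constant value $\Phi_{ij}$ on $K_i\times K_j$.
\item[{\rm(3)}] If $i\in E$ and $j\notin E$, then $\Out(E)\le\Phi_{ij}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By the Markov chain tree theorem \cite[Chapter 6, Lemma 3.1]{FW}, the stationary law $\pi^\theta$ of the chain with jump rates $e^{-V_{ij}/\theta}$ satisfies $\theta\log\pi^\theta_i\to-U_i$. The stationary fluxes out of $E$ and into $E$ are equal. Take logarithms and let $\theta\to0$.

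(2) For $i\ne j$, part (1) gives $a_{ij}\ge\In(\{j\})=\Out(\{j\})\ge U_j$. So $U=U_j$ on $K_j$. The triangle inequality gives $U(y')\le U(y)+V(y,y')$. Applying this along almost optimal paths gives the bound on $\Phi$.

(3) Let $\gamma:[0,1]\to\RR^m$ join $K_i$ to $K_j$, with $U(\gamma_s)\le h$. The closed sets $F_k=\{s:U_k+V(K_k,\gamma_s)\le h\}$ cover $[0,1]$, with $0\in F_i$ and $1\in F_j$. By connectedness, some $s$ lies in $F_k\cap F_{k'}$ with $k\in E$ and $k'\notin E$. Choose $p$ with $V(\gamma_s,K_p)=0$. Then $a_{kp}\le h$ and $a_{k'p}\le h$. So $\Out(E)\le h$ if $p\notin E$, and $\In(E)\le h$ if $p\in E$. Now use (1).
\end{proof}

In the definition of $H$, replacing $y'$ by a class with $V(y',K_j)=0$ does not increase the maximum. So the infimum is attained on a class, and the value of $H$ on $K_i$ is
\begin{equation}\label{Hi}
H_i=\min_j\max\{\Phi_{ij},U_j+\lambda\}.
\end{equation}

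\begin{lemma}\label{Cont}
$U_x(y)$ and $\Phi_x(y,y')$ are jointly continuous in all their variables.
\end{lemma}

\begin{proof}
Almost optimal curves for $\Phi$ stay in a fixed ball. So, locally,
\begin{equation}\label{PhiU}
|\Phi_x-\Phi_{x'}|\le\sup_{B_R}|U_x-U_{x'}|
\end{equation}
for some $R$, and it suffices to treat $U$. Let $x_k\to x$, and let $K_1,\dots,K_l$ be the classes of $x$.

(i) We first show that $V_{x_k}\to V_x$ locally uniformly. By Lemma \ref{Basic}(1), pointwise convergence is enough. Using a fixed path gives $\limsup V_{x_k}\le V_x$.

Conversely, let $\varphi$ join $y$ to $y'$ with $I_{x_k}(\varphi)\le A$. It stays in a fixed ball. On pieces of $\varphi$ of bounded duration, $I_x\le I_{x_k}+o(1)$ uniformly. Let $G_i$ be the closed $\rho$-neighborhood of $K_i$, with $\rho$ small. Going along $\varphi$, each time we enter some $G_i$, delete the part up to the last visit to $G_i$. At most $l+1$ pieces remain. By Lemma \ref{Basic}(3), applied with $A+1$, each has duration at most $L_1$ for large $k$. The endpoints of a deleted part satisfy $V_x\le C\rho$. Hence $V_x(y,y')\le I_{x_k}(\varphi)+o(1)+Cl\rho$. Let $k\to\infty$ and then $\rho\to0$.

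(ii) Along a subsequence, $U_{x_k}\to u$ locally uniformly. We have $u(y')\le u(y)+V_x(y,y')$, so $u$ has a constant value $u_i$ on $K_i$. Every class of $x_k$ contains an orbit of zero $I_{x_k}$-action. As in (i), it therefore contains a point at distance $o(1)$ from some $K_i$, uniformly over the classes. Assign one such index $i$ to it. Along a further subsequence, the set $\Gamma$ of assigned indices is fixed.

Put $\tilde a_{ij}=u_i+V_{ij}$. We pass to the limit in the definition of $U_{x_k}$, in Lemma \ref{Basic}(2), and in Lemma \ref{Balance}(1) for the classes assigned to a given subset of $\Gamma$. This gives:
\begin{itemize}
\item $u(y)=\min_{i\in\Gamma}\{u_i+V_x(K_i,y)\}$ and $\min_iu_i=0$;
\item for every $j$ there is $j'\in\Gamma$ with $V_{jj'}=0$;
\item the weights $\tilde a$ are balanced on $\Gamma$.
\end{itemize}

Weights on a finite set are balanced if and only if, for each pair $(i,j)$, some chain from $j$ to $i$ has no weight above that of $(i,j)$. For necessity, consider the set of indices reached from $j$ by such chains. For sufficiency, apply the property to the pairs attaining $\Out(E)$ and $\In(E)$.

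Given any $i,j$, choose $i',j'\in\Gamma$ with $\tilde a_{i'i}=u_i$ and $V_{jj'}=0$. Then $\tilde a_{i'j'}$, $\tilde a_{jj'}=u_j$ and $\tilde a_{i'i}$ are all at most $\tilde a_{ij}$. So there is a chain $j,j',\dots,i',i$ of the required kind, and $\tilde a$ is balanced on $\{1,\dots,l\}$.

Let $E$ be the set where $u_i-U_i$ attains its maximum $d$. If $E$ were proper, passing from $a$ to $\tilde a$ would add $d$ to $\Out(E)$ and less than $d$ to $\In(E)$, which is impossible. So $u_i-U_i$ is constant. Both have minimum zero, and hence $u=U_x$.
\end{proof}

\subsection{Wells and their dependence on the slow variable}
In this subsection $\lambda<\infty$.

\begin{lemma}\label{Wells}
\begin{itemize}
\item[{\rm(1)}] The wells at $x$ are open, disjoint and finite in number. The bottom $\bw$ is the compact set of minimizers of $U$ in $w$. It contains a class and lies in $B_{R_0}$. The graph of $S$ is closed.
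\item[{\rm(2)}] From a class in a deep well, no other well is accessible.
\item[{\rm(3)}] If $w$ is the only critical well, then some other well is accessible from $w$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in S(x)$, let $w$ be its well, and put $h=U(y)+\lambda$.

(1) The set $w$ is the component of $\{U<h\}$ containing $y$, and $y$ minimizes $U$ in it. Suppose that the wells of $y,y'\in S(x)$ meet, and that $U(y)\le U(y')$. Then $\Phi(y,y')<U(y')+\lambda$, so $U(y)=U(y')$ and the wells coincide. This also identifies $\bw$.

A class with $V(y,K_i)=0$ lies in $\bw$ by Lemma \ref{Balance}(2), so there are at most $l$ wells. If $U(y)=U_j+V(K_j,y)$, then $K_j\subset w$. Hence $U_j\ge U(y)$, $V(K_j,y)=0$ and $y\in B_{R_0}$. The graph is closed by Lemma \ref{Cont}.

(2) Let $D=\{y':\Phi(y,y')\le h\}$. On $D$ we have $H\le h$. So an admissible step from $K_i\subset D$ has $\Phi_{ij}\le a_{ij}\le h$, and it ends in $D$. If $w$ is deep, each $y'\in D\setminus w$ has $U(y')>U(y)$ and $\Phi(y',y)<U(y')+\lambda$. Thus $y'\notin S(x)$.

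(3) Some $y'\in D$ has $U(y')<U(y)$. Otherwise the point in the definition of criticality would belong to $S(x)$, and its well would be critical too. We may take $y'$ in a class.

By \eqref{Ultra}, $H$ does not increase along admissible steps. Among the indices reached from $\bw$ by admissible chains, choose $j$ with least $H_j$. Let $E$ be the set of indices reached from $j$. They all have level $H_j$, so $\Out(E)>H_j$ if $E$ is proper. By Lemma \ref{Balance}(3), $E$ contains every $p$ with $\Phi_{jp}\le H_j$.

If $H_j=h$, then $E$ contains the class of $y'$, whose level is at most $U(y')+\lambda<h$. This is a contradiction, so $H_j<h$. An index $p$ attaining the minimum in \eqref{Hi} for $H_j$ lies in $E$. Therefore $H_j=H_p\le U_p+\lambda\le H_j$. So $K_p$ lies in the bottom of a well other than $w$.
\end{proof}

\begin{lemma}\label{Continuation}
Let $x$ be simple. It has an open neighborhood $O(x)$ such that, for $x'\in O(x)$:
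\begin{itemize}
\item[{\rm(1)}] every well at $x'$ continues exactly one well at $x$, called its label;
\item[{\rm(2)}] different wells at $x'$ have different labels;
\item[{\rm(3)}] every deep well at $x$ is the label of a deep well at $x'$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{Wells}(1), $S(x')$ lies in any given neighborhood of $S(x)$ when $x'$ is close to $x$. Let $x_k\to x$, and let $y_k,y_k'\in S(x_k)$ converge to $y,y'\in S(x)$.

If $y_k,y_k'$ lie in the same well, then $U_x(y)=U_x(y')$ and $\Phi_x(y,y')\le U_x(y)+\lambda$. So $y,y'$ lie in the same well or in two critical wells, and the latter is excluded. If $y_k,y_k'$ lie in different wells, then $\Phi_x(y,y')\ge U_x(y)+\lambda$, and so do $y,y'$. This proves (1) and (2).

Let $w$ be deep and $y\in\bw$. By compactness there is $\gamma\in(0,\lambda)$ such that every $y'$ with
$$U_x(y')\le U_x(y)+\gamma,\qquad\Phi_x(y,y')\le U_x(y)+\lambda+\gamma$$
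lies in the compact set $Q=w\cap\{U_x\le U_x(y)+\gamma\}$. Let $z$ minimize $U_{x'}$ on $Q$, where $x'$ is close to $x$. Every $y'$ with $U_{x'}(y')\le U_{x'}(z)$ and $\Phi_{x'}(z,y')\le U_{x'}(z)+\lambda$ satisfies the two inequalities above. So it lies in $Q$, and $U_{x'}(y')=U_{x'}(z)$. Since $\max_{Q\times Q}\Phi_x<U_x(y)+\lambda$, also $\Phi_{x'}(z,y')<U_{x'}(z)+\lambda$. Thus $z\in S(x')$, and its well is deep.
\end{proof}

We choose $O(x)$ bounded, and so small that the bottoms with label $w$ stay in a compact subset of $w$.

\begin{lemma}\label{Count}
The functions $\ell_k$ are continuous, and they are locally Lipschitz if $U$ is locally Lipschitz in $(x,y)$. There are at least $k$ wells at $x$ if and only if $\ell_k(x)\ge\lambda$. If there are exactly $k$ wells and one of them is critical, then $k\ge2$ and $\ell_k(x)=\lambda$.
\end{lemma}

\begin{proof}
For $h>0$, let $S_h$ be the set $S(x)$ defined with $h$ in place of $\lambda$. Call a $k$-tuple $h$-separated if the minimum in \eqref{Depth} is at least $h$. If such tuples exist, choose one that minimizes $\sum_iU(y_i)$. All its points lie in $S_h$. Indeed, if $U(y')<U(y_i)$ and $\Phi(y_i,y')<U(y_i)+h$, then \eqref{Ultra} gives $\Phi(y',y_j)\ge\Phi(y_i,y_j)$ for $j\ne i$, and $y'$ could replace $y_i$.

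So the supremum in \eqref{Depth} may be taken over any ball containing $B_{R_0}$. It is attained, and the regularity claims follow from \eqref{PhiU}. Points of $S(x)$ are $\lambda$-separated exactly when they lie in different wells, which gives the second claim.

For the last claim, the pair $(y,y')$ in the definition of criticality is $\lambda$-separated, so $k\ge2$. Suppose that there is an $h$-separated $k$-tuple in $S_h\subset S(x)$ with $h>\lambda$. It has one point in each bottom, and we may take $y$ to be its point in the critical well. Since $y\in S_h$, we get $U(y')=U(y)$ and $y'\in S_h$. The point $y''\ne y$ of the tuple in the well of $y'$ then has $\Phi(y,y'')\le U(y)+\lambda$, a contradiction.
\end{proof}

\subsection{A priori estimates of $(X^\ep_t,Y^\ep_t)_{t\ge0}$}
Let $\theta^\ep(t)=\theta_\ep$ for \eqref{Eq}, and $\theta^\ep(t)=1/(2\alpha(t/\ep))$ for \eqref{EqT}. Change time to $s=t/\ep$ in the first case, and to $s=\int_0^{t/\ep}\alpha$ in the second. In both cases the fast component becomes a solution of
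\begin{equation}\label{Pert}
dZ_s=f(\xi_s,Z_s)\,ds+\sqrt{2\theta_s}\,g(\xi_s,Z_s)\,d\hat W_s,
\end{equation}
where $\xi$ is adapted, $\hat W$ is a Brownian motion, and $\theta_s=\theta^\ep(t)$.

\begin{lemma}\label{Apriori}
For both systems, uniformly in small $\ep$ and in $s,t\in[0,T]$,
$$\EE\sup_{u\le T}|X^\ep_u|^4+\EE|Y^\ep_t|^4\le C,\qquad\EE|X^\ep_t-X^\ep_s|^4\le C|t-s|^2.$$
For every $N>|x_0|$ there are $R$ and $C_N$ such that, for all $t\ge0$,
\begin{equation}\label{Ball}
\PP\Big(|Y^\ep_t|>R,\ \sup_{u\le t}|X^\ep_u|<N\Big)\le C_N\,\theta^\ep(t)^2.
\end{equation}
\end{lemma}

\begin{proof}
The temperature is bounded. So It\^o's formula for $|Z|^4$ and \textbf{A2} give $\EE|Y^\ep_t|^4\le|y_0|^4+C(1+\sup_{u\le t}\EE|X^\ep_u|^4)$. The moment bounds follow from the Burkholder--Davis--Gundy and Gronwall inequalities, as in \cite[Section 2.2]{SWX}.

Let $R_1\ge|y_0|$ bound $R_0$ on $B_N$, and put $\chi(y)=(|y|-R_1)_+^4$. While $|\xi|<N$, the drift of $\chi(Z_s)$ is at most $-4\kappa\chi+C\theta_s\chi^{1/2}\le-\kappa\chi+C\theta_s^2$. Hence
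$$\EE\Big[\chi(Z_s);\ \sup_{u\le s}|\xi_u|<N\Big]\le C\int_0^se^{-\kappa(s-u)}\theta_u^2\,du\le C\theta_s^2,$$
because $\theta_s$ is constant or comparable to $1/\log(2+s)$. Take $R=R_1+1$.
\end{proof}

\section{Proof of the weak averaging principle}

Fix $x$. The following estimate does not use the Markov property or reversibility.

\begin{lemma}\label{Flux}
Let $(\zeta_k)_{k\ge0}$ be adapted to $(\mathscr G_k)$, with values in $\{1,\dots,l\}\cup\{\partial\}$, where $\partial$ is absorbing. Suppose that, for $i\ne j$ in $\{1,\dots,l\}$,
\begin{equation}\label{Step}
e^{-(V_{ij}+\delta)/\theta}\le\PP(\zeta_{k+1}=j\mid\mathscr G_k)\le e^{-(V_{ij}-\delta)/\theta}\quad\text{on }\{\zeta_k=i\}.
\end{equation}
Let $M\ge1$ be an integer, and put $n_j=\EE\#\{k<M:\zeta_k=j\}$. Then, for all $j$ and $p$,
$$n_j\le\big(2l^2e^{2\delta/\theta}\big)^l\,e^{-U_j/\theta}\big(Me^{U_p/\theta}+e^{\Phi_{jp}/\theta}\big).$$
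\end{lemma}

\begin{proof}
Put $h_i=n_ie^{U_i/\theta}$. The expected number of steps from $i$ to $i'$ among the first $M$ lies between $h_ie^{-(a_{ii'}+\delta)/\theta}$ and $h_ie^{-(a_{ii'}-\delta)/\theta}$. Since $h_p\le Me^{U_p/\theta}$, we may assume that $h_j>h_p$.

List the values of $h$ in $[h_p,h_j]$ as $h_j=v_0>v_1>\dots>v_d=h_p$, where $d<l$. For $q<d$, the set $E=\{i:h_i\ge v_q\}$ contains $j$ but not $p$. By Lemma \ref{Balance}, $a:=\Out(E)=\In(E)\le\Phi_{jp}$. The number of exits from $E$ exceeds the number of entrances by at most one. Taking expectations,
$$v_qe^{-(a+\delta)/\theta}\le l^2v_{q+1}e^{-(a-\delta)/\theta}+1.$$
Therefore $v_q+e^{\Phi_{jp}/\theta}\le2l^2e^{2\delta/\theta}(v_{q+1}+e^{\Phi_{jp}/\theta})$. Iterating this proves the lemma.
\end{proof}

\begin{proposition}\label{Robust}
Fix $x\in\RR^n$, $\lambda\in(0,\infty)$ and $R>0$. Let $\eta>0$ be so small that the $3\eta$-neighborhood of each bottom at $x$ lies in its well. There are $r\in(0,1)$ and $c,\theta_0>0$ with the following property. Let $\theta<\theta_0$, and let $Z$ solve \eqref{Pert}, where
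$$|Z_0|\le R,\qquad|\xi_s-x|\le r,\qquad|\theta_s/\theta-1|\le r\quad\text{for all }s.$$
Let $L$ satisfy $|\theta\log L-\lambda|\le r$. Then, with probability at least $1-e^{-c/\theta}$, there is a set of good times in $[0,L]$, of measure at least $(1-e^{-c/\theta})L$, such that:
\begin{itemize}
\item[{\rm(1)}] at each good time $s$, the point $Z_s$ is within $\eta$ of the bottom of a well $w(s)$ at $x$;
\item[{\rm(2)}] for good times $s<s'$, the well $w(s')$ is accessible from $w(s)$;
\item[{\rm(3)}] each $w(s)$ is accessible from a class $K_i$ with $V_x(Z_0,K_i)\le\eta$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $R\ge R_0+1$.

(i) \emph{Choice of constants.} Take $0<\gamma<\frac12\min\{1,\lambda,\eta\}$ so small that:
\begin{itemize}
\item $a_{ij}\ge H_i+\gamma$ for every step that is not admissible;
\item $H_i\le U_i+\lambda-\gamma$ for every class not contained in $S(x)$;
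\item for every well, $w\cap\{U\le\min_wU+2\gamma\}$ lies within $\eta/2$ of $\bw$.
\end{itemize}
Put $\delta=\gamma/(8l+16)$ and $A=\lambda+1+\max V_{ij}$. Let $C_V$ be a Lipschitz constant of $V$ on $B_{R+1}$. Choose $\rho<\frac12\min\{1,\eta\}$ such that $8C_V\rho\le\delta$ and the closed $\rho$-neighborhoods $G_i$ of the classes are disjoint. Put $G=\bigcup_iG_i$.

There is $L_0\ge1$ such that every point of $G_i$ is joined to $K_j$ by a path of duration exactly $L_0$ and action at most $V_{ij}+\delta/2$. Indeed, a finite net in $G_i$ gives paths of bounded duration, and these can be prolonged at no cost by the flow in $K_j$. Let $B_{R'}$ contain all paths from $B_R$ with action at most $A$. Take $L_1$ from Lemma \ref{Basic}(3) for $\rho/2$, $R'$ and $A$.

(ii) \emph{Large deviation bounds.} Consider paths $\varphi$ on $[0,L_0+L_1]$ with $\varphi_0=Z_0$, and let $\|\cdot\|$ be the supremum norm. We claim that, for $r\le\delta$ small and then $\theta$ small,
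\begin{align}
\PP\big(\|Z-\varphi\|<\rho/2\mid\mathscr F_0\big)&\ge e^{-(I(\varphi)+\delta/2)/\theta}&&\text{if }I(\varphi)\le A,\label{LB}\\
\PP\big(\|Z-\varphi\|\ge\rho/2\text{ whenever }I(\varphi)\le a\mid\mathscr F_0\big)&\le e^{-(a-\delta/2)/\theta}&&\text{if }0\le a\le A.\label{UB}
\end{align}
Let $\tilde Z$ solve \eqref{Frozen}, driven by $\hat W$ and started at $Z_0$, with $f(x,\cdot)$ modified outside $B_{R'+2}$ to be bounded and Lipschitz. For $\tilde Z$, the bounds hold with $\rho/4$ and $\delta/4$ in place of $\rho/2$ and $\delta/2$, uniformly in the starting point \cite[Chapter 5, \S3]{FW}.

Until $Z$ leaves $B_{R'+2}$, the difference $\Delta=Z-\tilde Z$ has drift at most $C(r+|\Delta|)$ and diffusion coefficient at most $C\sqrt\theta(r+|\Delta|)$. As in \cite[Lemma 5.6.18]{DZ}, It\^o's formula shows that $e^{-Cs/\theta}(r^2+|\Delta_s|^2)^{1/\theta}$ is a supermartingale up to that time. So $|\Delta|$ reaches $\rho/4$ before that time and before $L_0+L_1$ with conditional probability at most
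$$e^{C(L_0+L_1)/\theta}(4r/\rho)^{2/\theta}\le e^{-(A+1)/\theta},$$
if $r$ is small. This proves \eqref{LB} and \eqref{UB}. They apply equally after any finite stopping time at which $Z\in B_R$.

(iii) \emph{The embedded sequence.} Let $\tau_0$ be the first time in $G$, and let $\tau_{k+1}$ be the first time in $G$ at or after $\tau_k+L_0$. Put $\zeta_k=i$ if $Z_{\tau_k}\in G_i$. If $\tau_0>L_1$, or $\tau_k-\tau_{k-1}>L_0+L_1$, we put $\zeta=\partial$ instead from that index on.

Condition on $\mathscr F_{\tau_k}$ and let $\zeta_k=i$. The choice of $L_0$ and \eqref{LB} give the lower bound in \eqref{Step}. A path from $G_i$ that comes within $\rho/2$ of $G_j$ has action greater than $V_{ij}-\delta/2$, so \eqref{UB} gives the upper bound. The bound \eqref{UB} has three further consequences.
\begin{itemize}
\item[(a)] By the choice of $L_1$, each step leads to $\partial$ with probability at most $e^{-(A-\delta)/\theta}$. The same holds for the initial segment.
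\item[(b)] If $K_i\subset\bw$, then $Z$ leaves the $\eta$-neighborhood of $\bw$ within time $L_0+L_1$ with probability at most $e^{-(\gamma-\delta)/\theta}$. This uses Lemma \ref{Balance}(2) and the choice of $\gamma$.
\item[(c)] $\zeta_0$ is an index with $V(Z_0,K_{\zeta_0})>\eta$ with probability at most $e^{-(\gamma-\delta)/\theta}$.
\end{itemize}

(iv) \emph{Counting.} The initial segment and the first $M=\lceil L/L_0\rceil$ steps cover $[0,L]$, and $M+1\le e^{(\lambda+2\delta)/\theta}$. By Lemma \ref{Flux} and \eqref{Hi}, for small $\theta$,
$$n_j\le e^{(H_j-U_j+(2l+3)\delta)/\theta}.$$
Recall that $(2l+4)\delta=\gamma/4$. By \eqref{Step}, the expected number of steps that are not admissible is at most $l^2e^{-3\gamma/(4\theta)}$. By (a), the state $\partial$ occurs with probability at most $e^{-1/(2\theta)}$.

Call a step good if it starts from a class in some bottom and stays within $\eta$ of that bottom. By the bound on $n_j$ and (b), the expected number of other steps is at most $(l+1)e^{(\lambda-3\gamma/4)/\theta}$. If $\partial$ does not occur, each step lasts at most $L_0+L_1$, while $L\ge e^{(\lambda-\delta)/\theta}$. Take as good times those in good steps. Markov's inequality and (c) give the result with $c=\gamma/5$.
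\end{proof}

\begin{proof}[Proof of Theorem $\ref{Weak}$]
Tightness follows from Lemma \ref{Apriori}. The fourth moments give the uniform integrability needed to pass to the limit in It\^o's formula for $\phi(X^\ep)$, which proves that \eqref{MP} is a martingale. For $\psi\in C_c^2(\RR^m)$, It\^o's formula for $\ep\psi(Y^\ep)$ gives in the limit
$$\int_0^t\!\!\int\langle f(X_s,y),\nabla\psi(y)\rangle\,\mu_s(dy)\,ds=0.$$
Using a countable dense family of $\psi$, we get $\mathrm{div}(f(X_t,\cdot)\mu_t)=0$ for a.e.\ $t$. Once $\mu_t$ is known to have compact support, this is invariance under the flow.

We prove the remaining assertions for every point $(\mathbf x,\Pi)$ in the support of the limit law. All limits below are along the chosen subsequence. Let $R$ be given by \eqref{Ball} with $N=\|\mathbf x\|+1$.

(i) Let $\lambda<\infty$. Fix $t$ and a small $\eta$, and take $r$ from Proposition \ref{Robust} for $x=\mathbf x_t$. Choose a neighborhood $J=[t_1,t_2]$ of $t$ in $[0,T]$ on which $|\mathbf x_s-x|<r/2$. Let $\xi_s$ be the projection of $X^\ep_{t_1+\ep s}$ onto the ball of radius $r$ about $x$. Let $Z$ solve \eqref{Pert} with the rescaled noise $W^2$, starting from $Y^\ep_{t_1}$. On the event $\|X^\ep-\mathbf x\|<r/2$, we have $Z_s=Y^\ep_{t_1+\ep s}$ for $s\le L=|J|/\ep$. Also $\theta_\ep\log L\to\lambda$. By \eqref{Ball}, the probability that this event occurs and the conclusions of the proposition fail tends to zero.

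On the other hand, every neighborhood of $(\mathbf x,\Pi)$ has probability bounded away from zero as $\ep\to0$. So we can pick sample values of $(X^\ep,\Pi^\ep)$ that converge to $(\mathbf x,\Pi)$ and satisfy those conclusions on $J$. By (1) and the portmanteau theorem,
\begin{equation}\label{Supp}
\Pi\big(J\times\{y:\dist(y,S(\mathbf x_t))>\eta\}\big)=0.
\end{equation}

Suppose that $\Pi$ charges $[t_1,q]\times w$ and $[q,t_2]\times w'$. By \eqref{Supp} it charges the open set $(t_1,q)\times\{\dist(\cdot,\bw)<2\eta\}$, and the corresponding set for $w'$. The sample measures eventually give these sets more mass than the total length of the times that are not good. So there is a good time before $q$ with well $w$, and one after $q$ with well $w'$. Now (2) gives (R2).

For $t=0$, take $\eta$ smaller than every positive value of $V_{x_0}(y_0,K_i)$. Then (3) gives (R3) in the same way. Finally, for a.e.\ $t$ the averages of $\mu_s$ over intervals shrinking to $t$ converge weakly to $\mu_t$. Since $\eta$ is arbitrary, \eqref{Supp} gives $\mu_t(S(\mathbf x_t))=1$.

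(ii) Let $\lambda=\infty$. Only \eqref{Supp} has to be proved. Take a finite level $\lambda'>\max\Phi_{ij}$ at $x=\mathbf x_t$. Every well of depth $\lambda'$ contains a class with $U_j=0$, so $S_{\lambda'}=\{U_x=0\}$. Choose $r$ and $J$ as above for this level. Divide $J$ into blocks of length $\ep e^{\lambda'/\theta_\ep}$, which tends to zero, and apply Proposition \ref{Robust} and \eqref{Ball} on each block. On the event $\|X^\ep-\mathbf x\|<r/2$, the expected time in $J$ that $Y^\ep$ spends farther than $\eta$ from $\{U_x=0\}$ tends to zero. This gives \eqref{Supp} as before.
\end{proof}

\section{Proof of the strong averaging principle}

The first two lemmas are deterministic. They are trivial for $\lambda=\infty$, so we let $\lambda<\infty$ in their proofs.

\begin{lemma}\label{Path}
For a continuous path $(x_t)_{t\le T}$ of simple points and a deep well $w_0$ at $x_0$, the hysteresis path exists, is unique, and has finitely many jumps. The well $w_t$ depends only on $w_0$ and $(x_s)_{s\le t}$.
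\end{lemma}

\begin{proof}
Let $J$ be an interval on which $x_s\in O(x)$ for a fixed simple $x$, and label the wells as in Lemma \ref{Continuation}. For $s'$ close to $s$, a well at $x_{s'}$ that continues a well $w$ at $x_s$ has its bottom close to $\bw$. So it has the same label as $w$. The rules therefore say that the label stays constant until the well becomes critical, and then the well $w$ is replaced by $w^+$.

Start at any time in $J$ with a deep well. If its label is deep, that label belongs to exactly one well at each later time in $J$, and this well is deep. So no jump occurs. Suppose that the label is the critical well at $x$. The set of times at which it belongs to a deep well is open, by Lemma \ref{Continuation}(3). Let $s_1$ be the first later time outside this set, if there is one. The wells just before $s_1$ continue a well at $x_{s_1}$ with the same label, which must be critical. So a jump occurs at $s_1$. The new label is different, hence deep, and no further jump occurs in $J$.

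Finitely many such intervals cover $[0,T]$, which proves the lemma.
\end{proof}

\begin{lemma}\label{Identify}
In the setting of Lemma $\ref{Path}$, suppose that $\lambda$ is not a local minimum value of any function $t\mapsto\ell_k(x_t)$ on $(0,T)$. Let $(\mu_t)$ satisfy {\rm(R1)}, and {\rm(R2)} for $t>0$, along $(x_t)$. Suppose that $\mu_t(w_0)=1$ for a.e.\ small $t$. Then $\mu_t(\bw_t)=1$ for a.e.\ $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $t$ be the largest time such that the conclusion holds a.e.\ on $[0,t]$. By (R1) and Lemma \ref{Continuation}, $t>0$. Suppose that $t<T$. We work in a small neighborhood of $t$ and use labels at $x_t$. By (R1), $\mu_s$ is carried by the bottoms at $x_s$, and each of these lies in its label. Just before $t$, the measure $\mu_s$ is carried by $w=w_{t-}$.

If $w$ is deep, (R2) and Lemma \ref{Wells}(2) show that only the label $w$ is charged after $t$. So the conclusion extends beyond $t$, a contradiction.

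If $w$ is critical, only the labels $w$ and $w^+$ are charged after $t$. Let $k$ be the number of wells at $x_t$, so that $\ell_k(x_t)=\lambda$ by Lemma \ref{Count}. Just before $t$ all $k$ labels occur, so $\ell_k(x_s)\ge\lambda$. Since $\lambda$ is not a local minimum value, there are open intervals to the right of $t$, arbitrarily close to $t$, on which $\ell_k(x_s)<\lambda$. On such an interval only the $k-1$ deep labels occur, so $\mu_s$ is carried by $w^+$. The well $w^+$ is deep, so by (R2) it is the only label charged afterwards. Letting the interval approach $t$, we see that the conclusion again extends beyond $t$.
\end{proof}

\begin{lemma}\label{Unique}
Under {\rm\textbf{A4}} and {\rm\textbf{A5}(i)}, pathwise uniqueness holds for \eqref{ASDE}, also for an $\mathscr F_0$-measurable initial well.
\end{lemma}

\begin{proof}
Consider the pairs $(x,y)$ with $x$ simple and $y$ in the bottom of a deep well $w$ at $x$. They are covered by the open sets $O(x)\times w$, and hence by countably many of them, say $O_j\times w^j$. For $x'\in O_j$, let $b_j(x')$ be the value of $\bar b$ at the continuation of $w^j$. Put $b_j=0$ outside $O_j$.

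The function $b_j$ is bounded. It is Borel, because its restriction to $O_j$ minus the null set of \textbf{A5}(i) is continuous. Indeed, weak limits of invariant measures are invariant, and the graph of $S$ is closed. By Veretennikov's theorem \cite{V}, an SDE with bounded Borel drift and bounded, Lipschitz, uniformly non-degenerate diffusion coefficient has a pathwise unique strong solution. This applies to the coefficients $(b_j,\sigma)$.

Let $X,X'$ be two solutions with the same noise and initial data, and let $\tau=\inf\{t:X_t\ne X'_t\}\wedge T$. Let $\tau_j\ge\tau$ be the largest time up to which their drifts equal $b_j(X_t)$ and $b_j(X'_t)$ for a.e.\ $t\ge\tau$. This is a stopping time, so $X=X'$ on $[\tau,\tau_j]$. On $\{\tau<T\}$ the two hysteresis paths agree at $\tau$. For some $j$ we have $X_\tau\in O_j$ and $w_\tau$ has the deep label $w^j$. Both paths keep this label while they stay in $O_j$, so $\tau_j>\tau$. Hence $\tau=T$ almost surely.
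\end{proof}

\begin{proof}[Proof of Theorem $\ref{Strong}$]
Let $X^\circ$ solve $dX^\circ_t=\sigma(X^\circ_t)\,dW^1_t$ with $X^\circ_0=x_0$. Let $\mathscr E$ be the countable set of positive atoms of the random variables
$$\min_{q\le t\le q'}\ell_k(X^\circ_t),\qquad k\ge2,\quad 0\le q<q'\text{ rational}.$$
For $\lambda\notin\mathscr E$, almost surely $\lambda$ is not a local minimum value of any $\ell_k(X^\circ_\cdot)$.

Since $\sigma\sigma^*$ is Lipschitz, the generator of $X^\circ$ differs from $\frac12\mathrm{div}(\sigma\sigma^*\nabla)$ by a bounded drift. By Girsanov's theorem, the two diffusions have equivalent laws on $[0,T]$. The symmetric one has a transition density and a Dirichlet form comparable to the Brownian one. So it has the same polar sets as Brownian motion \cite[Theorems 4.1.2 and 4.2.1]{FOT}. Thus, almost surely, $X^\circ$ visits only simple points and spends no time in the null set of \textbf{A5}(i).

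Let $(X,\Pi,W)$ be a limit point of $(X^\ep,\Pi^\ep,W^1)$. Then $W$ is a Brownian motion for the filtration generated by the triple. Passing to the limit in the stochastic integral \cite{KP} gives
$$X_t=x_0+\int_0^t\beta_s\,ds+\int_0^t\sigma(X_s)\,dW_s,\qquad\beta_s=\int b(X_s,y)\,\mu_s(dy).$$
Since $S(x)\subset B_{R_0(x)}$, we have $|\beta_s|\le C(1+|X_s|)$. Girsanov's theorem, applied up to the exit times from balls, shows that the law of $X$ is absolutely continuous with respect to that of $X^\circ$. So $X$ has the three path properties above. By Theorem \ref{Weak} and Lemma \ref{Identify}, $\mu_t$ is an invariant measure on $\bw_t$ for a.e.\ $t$. Hence $\mu_t=\nu_{X_t,w_t}$ for a.e.\ $t$, and $X$ solves \eqref{ASDE}.

Now take two sequences $\ep_k,\ep'_k\to0$, and a limit point of $(X^{\ep_k},\Pi^{\ep_k},X^{\ep'_k},\Pi^{\ep'_k},W^1)$. It consists of two solutions of \eqref{ASDE} with the same noise, which coincide by Lemma \ref{Unique}. So do their occupation measures. By the Gy\"ongy--Krylov criterion \cite[Lemma 1.1]{GK}, $(X^\ep,\Pi^\ep)$ converges in probability. The limit solves \eqref{ASDE}, and it is a strong solution by the Yamada--Watanabe argument. The fourth moment bound gives convergence in $L^2$.
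\end{proof}

\begin{proof}[Proof of Theorem $\ref{Inhom}$]
Every well $w$ at $x_0$ is deep. Theorem \ref{Strong}, with an initial point in $\bw$, provides the solution $\bar X^w$.

(i) Let $J=[t_1,t_2]$ with $t_1>0$, and put $\theta=\lambda/\log(1/\ep)$. Uniformly on $J$, we have $\theta^\ep(t)/\theta\to1$ and $\alpha(t/\ep)/\alpha(1/\ep)\to1$. So the time change leading to \eqref{Pert} is asymptotically linear on $J$, and it maps $J$ to an interval of length $L$ with $\theta\log L\to\lambda$. The proof of Theorem \ref{Weak} therefore applies on such intervals, with $\ep/\alpha(1/\ep)$ in place of $\ep$. It gives (R1), and (R2) for $t>0$.

(ii) It remains to find the initial well. Let $R$ be given by \eqref{Ball} with $N=|x_0|+1$. Fix a small $\eta$, and take $r,c$ from Proposition \ref{Robust} for $x_0$. In the fast time $u=t/\ep$, consider the overlapping blocks $D_k=[2^k,2^{k+2}]$. On $D_k$ the temperature is $(1+o(1))\vartheta_k$, where $\vartheta_k=\lambda/(k\log2)$. Also $\vartheta_k\log\int_{D_k}\alpha\to\lambda$.

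Let $\tau^\ep$ be the minimum of $T$ and the first time at which $|X^\ep-x_0|=r$. For large $k$, we apply Proposition \ref{Robust} on $D_k$. The probability that $2^{k+2}\ep\le\tau^\ep$ and its conclusions fail is at most
$$e^{-c/\vartheta_k}+C\vartheta_k^2\le Ck^{-2}.$$
If they hold, then, since all wells are deep, $Y^\ep_{\ep u}$ is within $\eta$ of a single bottom outside a fraction $2e^{-c/\vartheta_k}$ of $D_k$. Consecutive blocks share at least a third of their lengths. So, with probability at least $1-C/k_0$, this bottom is the same for all $k\ge k_0$ with $2^{k+2}\ep\le\tau^\ep$.

The same argument applies, with no upper restriction on $k$, to the solution of
$$d\hat Y_u=\alpha(u)f(x_0,\hat Y_u)\,du+g(x_0,\hat Y_u)\,d\big(\ep^{-1/2}W^2_{\ep u}\big),\qquad\hat Y_0=y_0.$$
By the Borel--Cantelli lemma, $\hat Y$ selects the same well on all late blocks. Call it $\omega^\ep$. It is a function of $W^2$, and its law does not depend on $\ep$. With probability at least $1-C/k_0$, it is already the well selected on $D_{k_0}$.

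For fixed $k_0$, the difference $Y^\ep_{\ep u}-\hat Y_u$ tends to zero in probability, uniformly on $[0,2^{k_0+2}]$. So the two processes select the same well on $D_{k_0}$ with probability at least $1-C/k_0-o(1)$. Let $\ep\to0$ and then $k_0\to\infty$. We find that the time before $\tau^\ep/2$ that $Y^\ep$ spends farther than $\eta$ from the bottom of $\omega^\ep$ tends to zero in probability.

(iii) Take a limit point $(X,\Pi,W,\omega,(\bar X^w)_w)$ of $(X^\ep,\Pi^\ep,W^1,\omega^\ep,(\bar X^w)_w)$. Since $W^1$ is independent of $W^2$, the process $W$ remains a Brownian motion when $\omega$ is included in the initial $\sigma$-field. By (ii), $\mu_t(\omega)=1$ for a.e.\ small $t$. As in the proof of Theorem \ref{Strong}, $X$ solves \eqref{ASDE} with initial well $\omega$. Lemma \ref{Unique} gives $X=\bar X^\omega$. Hence $X^\ep-\bar X^{\omega^\ep}\to0$ in probability, and in $L^2$ by the moment bounds.
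\end{proof}

\section{Verification of the assumptions for gradient drifts}

The first lemma does not use the gradient structure.

\begin{lemma}\label{Polar}
Let $\mathcal N\subset\RR^n$ have $\sigma$-finite $\mathcal H^{n-1}$-measure, and suppose that every $x\notin\mathcal N$ is simple for every $\lambda$. If $n=1$, or if $U$ is locally Lipschitz in $(x,y)$, then {\rm\textbf{A5}(ii)} holds for almost every $\lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{Count}, the points that are not simple lie in $\bigcup_k(\mathcal N\cap\{\ell_k=\lambda\})$. If $n=1$, then $\mathcal N$ is countable, and this union is empty for all but countably many $\lambda$. Let $n\ge2$. The functions $\ell_k$ are locally Lipschitz. For bounded $E$, Eilenberg's inequality \cite[2.10.25]{Fe} gives
$$\int^*\mathcal H^{n-2}(E\cap\{\ell_k=\lambda\})\,d\lambda\le C\,\mathrm{Lip}(\ell_k|_E)\,\mathcal H^{n-1}(E).$$
So the union has $\sigma$-finite $\mathcal H^{n-2}$-measure for almost every $\lambda$. Such a set is countable if $n=2$, and has zero Newtonian capacity if $n\ge3$ \cite[Section 4.7]{EG}. In both cases it is polar.
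\end{proof}

From now on $g=\mathrm{Id}$ and $f=-\nabla_yP$, with $P$ as in Theorem \ref{Grad}. We take as classes the connected components of the critical set of $P(x,\cdot)$. In case (a) they are points. In case (b) the critical set is compact and analytic, so it has finitely many components, each connected by rectifiable arcs \cite{BM}. Traversing such an arc slowly has arbitrarily small cost. All $\omega$-limit points are critical, so \textbf{A3} holds.

Reversing paths gives $P(x,y)+V_x(y,y')=P(x,y')+V_x(y',y)$. So the chain in the proof of Lemma \ref{Balance} is reversible with respect to $e^{-P/\theta}$, and $U_i=P(x,K_i)-\min P(x,\cdot)$. Consequently,
$$U_x(y)+\min P(x,\cdot)=\min_i\{P(x,y)+V_x(y,K_i)\}=P(x,y).$$
In particular, $U$ is locally Lipschitz in $(x,y)$.

\begin{lemma}\label{Regular}
A regular point is simple for every $\lambda$, and each of its bottoms is a single point.
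\end{lemma}

\begin{proof}
Distinct critical points have distinct values, so the bottoms are points. Let $\lambda<\infty$.

(i) Let $c$ be a local minimum. Put $h=H(c)>U(c)$, and let $D(c)$ be the component of $\{U<h\}$ containing $c$. By \eqref{Ultra}, $H=h$ on $D(c)$. Thus $D(c)$ meets $S(x)$ only if it is a well.

Suppose that $D=D(c)$ is not a deep well. Then there is a critical point $y'\notin D$ with
\begin{equation}\label{Spill}
\Phi(c,y')=h,\qquad U(y')+\lambda\le h.
\end{equation}
If $D$ is a critical well, this follows from the definition. If $D$ is not a well, take $y'$ attaining the minimum in \eqref{Hi}; it cannot lie in $D$, since it would then belong to $S(x)$.

So two components of $\{U<h\}$ merge at level $h$. By Morse theory, the unique critical point $z$ at that level has index one. One of its unstable branches enters $D$. The other enters the component containing $y'$, and ends at a local minimum $c^+$. Also $H(z)=h=U(z)$, so $z\notin S(x)$.

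(ii) We claim that an admissible step from a critical point $p\in\overline D$ to a critical point $q\notin\overline D$ has $q=c^+$. We have $V(p,q)\le h-U(p)$. An almost optimal path spends at least $h-U(p)$ before its last visit to $\overline D$. Hence some $p'\in\partial D$ has $V(p',q)=0$.

By the usual compactness of gradient trajectories, paths with vanishing action converge to a broken flow line from $p'$ to $q$. If $p'\ne z$, this line enters $D$ and never leaves it, which is impossible. So it starts at $z$, follows an unstable branch, and stops at the end of that branch, which is a local minimum. Thus $q=c^+$.

(iii) A critical well with bottom $c_0$ gives a pair $(z_0,c_0)$ of critical points with $U(z_0)-U(c_0)=\lambda$. By regularity there is at most one such pair, and so at most one critical well.

Suppose that there is one. Put $c_{j+1}=c_j^+$ as long as $D(c_j)$ is not a deep well. We show by induction that $H(c_j)$ is strictly decreasing. Equality in the second part of \eqref{Spill} would force $(z,y')=(z_0,c_0)$. This is impossible for $j=0$, because $c_0\in D(c_0)$. It is impossible for $j>0$, because then $h<H(c_0)=U(z_0)$. Therefore
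$$H(c_{j+1})\le\max\{\Phi(c_{j+1},y'),\,U(y')+\lambda\}<H(c_j).$$
So the sequence stops at some $c_k$ in a deep well. The sets $\overline{D(c_j)}$ with $j<k$ contain no point of $S(x)$ other than $c_0$. By (ii) and Lemma \ref{Wells}(2), $D(c_k)$ is the only other well that can be accessible from the critical one.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Grad}$]
Let $\mathcal N$ be the set of non-regular points. If $\mathcal N$ has $\sigma$-finite $\mathcal H^{n-1}$-measure, it is a null set, and \textbf{A5} follows from Lemmas \ref{Polar} and \ref{Regular}. This settles case (a). It remains to check this property of $\mathcal N$ in case (b).

The set of $x$ for which $P(x,\cdot)$ is not Morse is the image of an analytic set under a proper projection. So it is closed and subanalytic \cite{BM}. On its complement, the critical points and their local stable and unstable manifolds depend locally analytically on $x$. Equality of two differences of critical values is then an analytic equation in $x$. So is, on a suitable open set, the condition that a given unstable branch lies at a given integer time on the local stable manifold of a given critical point that is not a minimum.

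Thus $\mathcal N$ is a countable union of locally subanalytic sets. Each has empty interior, since the regular points are dense. Each is therefore a countable union of submanifolds of dimension at most $n-1$, and has $\sigma$-finite $\mathcal H^{n-1}$-measure.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKS} S.R. Athreya, V.S. Borkar, K.S. Kumar and R. Sundaresan: Simultaneous small noise limit for singularly perturbed slow-fast coupled diffusions, {\it Appl. Math. Optim.}, 83 (2021), 2327--2374; arXiv:1810.03585.

\bibitem{BM} E. Bierstone and P.D. Milman: Semianalytic and subanalytic sets, {\it Publ. Math. IH\'ES}, 67 (1988), 5--42.

\bibitem{C} O. Catoni: Simulated annealing algorithms and Markov chains with rare transitions, in: \emph{S\'eminaire de Probabilit\'es XXXIII}, Springer, 1999, 69--119.

\bibitem{CEH} D. Cohen-Steiner, H. Edelsbrunner and J. Harer: Stability of persistence diagrams, {\it Discrete Comput. Geom.}, 37 (2007), 103--120.

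\bibitem{DZ} A. Dembo and O. Zeitouni: \emph{Large Deviations Techniques and Applications}, second edition, Springer, 1998.

\bibitem{EG} L.C. Evans and R.F. Gariepy: \emph{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\bibitem{Fe} H. Federer: \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{F00} M.I. Freidlin: Quasi-deterministic approximation, metastability and stochastic resonance, {\it Phys. D}, 137 (2000), 333--352.

\bibitem{F01a} M.I. Freidlin: On stable oscillations and equilibriums induced by small noise, {\it J. Stat. Phys.}, 103 (2001), 283--300.

\bibitem{F01b} M.I. Freidlin: On stochastic perturbations of dynamical systems with fast and slow components, {\it Stoch. Dyn.}, 1 (2001), 261--281.

\bibitem{FK} M. Freidlin and L. Koralov: Metastability for nonlinear random perturbations of dynamical systems, {\it Stochastic Process. Appl.}, 120 (2010), 1194--1214; arXiv:0903.0430.

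\bibitem{FW} M.I. Freidlin and A.D. Wentzell: \emph{Random Perturbations of Dynamical Systems}, third edition, Springer, 2012.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda: \emph{Dirichlet Forms and Symmetric Markov Processes}, second edition, de Gruyter, 2011.

\bibitem{GK} I. Gy\"ongy and N. Krylov: Existence of strong solutions for It\^o's stochastic equations via approximations, {\it Probab. Theory Related Fields}, 105 (1996), 143--158.

\bibitem{H} B. Hajek: Cooling schedules for optimal annealing, {\it Math. Oper. Res.}, 13 (1988), 311--329.

\bibitem{HIP} S. Herrmann, P. Imkeller and D. Peithmann: Transition times and stochastic resonance for multidimensional diffusions with time periodic drift: a large deviations approach, {\it Ann. Appl. Probab.}, 16 (2006), 1851--1892.

\bibitem{K} R.Z. Khasminskii: On the principle of averaging for It\^o stochastic differential equations, {\it Kybernetika}, 4 (1968), 260--279.

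\bibitem{Ku} T.G. Kurtz: Averaging for martingale problems and stochastic approximation, in: \emph{Applied Stochastic Analysis}, Springer, 1992, 186--209.

\bibitem{KP} T.G. Kurtz and P. Protter: Weak limit theorems for stochastic integrals and stochastic differential equations, {\it Ann. Probab.}, 19 (1991), 1035--1070.

\bibitem{MVE} C.B. Muratov, E. Vanden-Eijnden and W. E: Self-induced stochastic resonance in excitable systems, {\it Phys. D}, 210 (2005), 227--240.

\bibitem{RX} M. R\"ockner and L. Xie: Averaging principle and normal deviations for multiscale stochastic systems, {\it Comm. Math. Phys.}, 383 (2021), 1889--1937.

\bibitem{SWX} X. Sun, J. Wang and Y. Xie: Averaging principles for time-inhomogeneous multi-scale SDEs with partially dissipative coefficients, arXiv preprint, June 2025.

\bibitem{T} A. Trouv\'e: Cycle decompositions and simulated annealing, {\it SIAM J. Control Optim.}, 34 (1996), 966--986.

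\bibitem{V} A.Yu. Veretennikov: On strong solutions and explicit formulas for solutions of stochastic integral equations, {\it Math. USSR Sb.}, 39 (1981), 387--403.

\end{thebibliography}
\end{document}
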